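\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[trm]{Definition}
\newtheorem{rmk}[trm]{Remark}

\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\rr{\overline{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\def\sr{\overline{\mathsf{R}}}
\def\dram{\delta_0^{\mathrm{ram}}}
\def\drat{\delta_{\mathrm{rat}}}
\def\dsep{\delta_{\mathrm{sep}}}
\def\dxy{\delta_{x|y}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{The Kodaira dimension of $\rr_{g,2}$ via the difference divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Bud's theorem that the moduli space $\cR_{g,2}$ of double covers with two branch points is of general type for $g\geq 16$ and has non-negative Kodaira dimension for $g=13$. The same determinantal divisor is used in every genus, and one inequality replaces the classification of the singularities of $\rr_{g,2}$.
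\end{abstract}

\section{Introduction}
A double cover of curves has a principally polarized Prym variety when it is \'etale or branched at two points, see \cite{Mum}. The moduli space $\cR_g$ of \'etale covers is of general type for $g\geq 13$ (cf.\ \cite{FL}, \cite{Bruns}, \cite{FJP} and, for $g=16$, \cite{Far}). Covers of the second kind are parametrized by
\[ \cR_{g,2}\coloneqq\left\{[C,x+y,\eta]\ |\ [C]\in\cM_g,\ x\neq y\in C,\ \eta^{\otimes 2}\cong\OO_C(-x-y)\right\}. \]
This space is unirational in low genus, see \cite{KLV}. Our purpose is to give a new proof of the following result of Bud \cite[Theorem 1.1]{Bud}, who later also settled the case $g=14$ in \cite{Bud2}.

\begin{trm}\label{main}
For every $g\geq 16$ the variety $\cR_{g,2}$ is of general type. Moreover, $\kappa(\cR_{13,2})\geq 0$.
\end{trm}

The only proof known to us is the one in \cite{Bud}. It pulls back divisors from $\mm_{2g}$, which requires a transversality theorem proved with limit linear series. The divisors are chosen separately for each $16\leq g\leq 21$, and for $g\geq 22$ the proof uses that $\mm_g$ is of general type. Finally, the non-canonical singularities of $\rr_{g,2}$ are classified and pluricanonical forms are extended over them by the method of \cite[pages 41--44]{HM}.

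We replace these steps by two arguments. First, instead of $\mm_{2g}$ we use the divisor where $\bigwedge^{\lfloor g/2\rfloor}Q_C\otimes\eta$, twisted by $x$ if $g$ is odd, has a section. Here $Q_C$ is dual to the kernel of the evaluation map of $\omega_C$. One hyperelliptic curve shows that this is a divisor and one Riemann-Roch computation gives its class. Two convex combinations, one for each parity, then cover all $g\geq 16$. Secondly, we work with a class $L$ slightly smaller than the canonical class, defined in (\ref{L}), for which the extension of forms has a short direct proof:

\begin{trm}\label{extension}
Let $g\geq 5$ and let $Y$ be a desingularisation of $\rr_{g,2}$. For every $m\geq 1$, the space of sections of $mL$ embeds in $H^0(Y,mK_Y)$.
\end{trm}

Besides the foundations in \cite{ACG} and \cite{ACV}, we quote three results. They are the two classical divisor classes of \cite{EH}, a proposition of \cite{HM} on automorphisms of smooth curves and, for $g=13$ only, the Prym-Green divisor on $\cR_{14}$. The last one is also used in \cite{Bud}, and its existence rests on a published computer verification. No result of \cite{Bud} is assumed.

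Several ideas come from earlier work. The theta divisors of the bundles $\bigwedge^kQ_C$ were identified with difference varieties in \cite{FMP}. Farkas and Ludwig \cite{FL} computed the resulting divisor on $\rr_{2k+1}$ and applied it to the Kodaira dimension. Proposition \ref{difference} adapts their construction to branched covers, with a hyperelliptic specialization as in \cite{FL} and \cite{CEFS}. Pulling back divisors from $\mm_g$, $\mm_{g+1}$ and $\rr_{14}$ is Bud's idea, and formulas (\ref{hodge}) and (\ref{glue}) appear in \cite{Bud}. Section \ref{forms} is a logarithmic version of the Reid-Tai argument of \cite{HM}. Giving up part of the boundary to compensate for singularities is also the strategy of \cite{CCM} for strata of differentials.

We work over $\mathbb{C}$. Divisor classes are taken on the moduli stacks with rational coefficients, and a class is called effective if a positive multiple of it has a non-zero section.

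\section{A compactification by admissible covers}\label{compact}

Let $\sr_{g,2}$ be the stack of admissible double covers $p\colon\tilde C\to C$, where $(C,x+y)$ is a stable curve of genus $g$ with two unordered markings, and $p$ is branched at $x$, $y$ and possibly at some nodes. By \cite{ACV} it is a smooth proper Deligne-Mumford stack. On deformation spaces, the map forgetting the cover is $t_e=\tau_e^2$ for the smoothing parameter $t_e$ of each branched node $e$, and the identity in the remaining coordinates. The coarse space $\rr_{g,2}$ is finite over $\mm_{g,2}/S_2$.

The stack is irreducible, and it remains so if the markings are ordered. Indeed, for a smooth curve $C$ the Abel-Jacobi map $C\times C\to\mathrm{Pic}^{-2}(C)$ is surjective on fundamental groups, so the squaring map $\mathrm{Pic}^{-1}(C)\to \mathrm{Pic}^{-2}(C)$ pulls back to a connected cover of $C\times C$.

We write $\lambda$, $\psi=\psi_x+\psi_y$ and $\delta$ for the classes induced from $\mm_{g,2}$. We do not need the irreducible components of the boundary, only the decomposition
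\[ \delta=\delta_0+\drat+\dsep,\qquad \delta_0=\delta_0'+2\dram. \]
Here $\delta_0'$ and $\dram$ correspond to unbranched and branched non-separating nodes, $\drat$ to a rational tail containing $x$ and $y$, and $\dsep$ is the pullback of $\sum_{j\geq1}\delta_j$ from $\mm_g$. Let $\dxy$ be the part of $\dsep$ where the node separates $x$ from $y$. By parity, these are exactly the branched separating nodes.

Let $\Delta$ be the reduced boundary of $\sr_{g,2}$. By the local description above, $\Omega^1(\log\Delta)$ is the pullback of the logarithmic cotangent bundle of the stack of pointed curves. Hence its fibre at a point is
\[ V\coloneqq H^0\big(C,\omega_C^{\otimes2}(x+y)\big) \]
and its determinant is $K+\Delta=13\lambda+\psi-\delta$. We consider the line bundle
\begin{equation}\label{L}
L\coloneqq K+\Delta-(\delta_0'+\dram+2\drat+2\dsep).
\end{equation}
The divisor in parentheses contains $\Delta$, so sections of $mL$ are holomorphic $m$-canonical forms on the stack.

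\begin{defi}
For rational numbers $a,c,b_1,b_2,b_3$ we set
\[ [a,c;\,b_1,b_2,b_3]\coloneqq a\lambda+c\psi-2\delta_0'-b_1\dram-b_2\drat-b_3\dsep. \]
Thus $L=[13,1;\,3,3,3]$, and convex combinations are computed entrywise.
\end{defi}

\begin{rmk}\label{criterion}
Suppose $[a,c;\,b_1,b_2,b_3]$ is effective and all $b_j\geq3$. If $a=13$ and $c=1$, then $L$ is effective. If $a<13$ and $c<1$, then $L$ is big, because $\lambda$ and $\psi$ are nef and $\kappa_1=12\lambda+\psi-\delta$ is ample on $\mm_{g,2}$.
\end{rmk}

\section{Pullbacks from other moduli spaces}\label{pullbacks}

We begin with the Hodge class $\tilde\lambda$ of $\tilde C$. Mark $\tilde C$ at its two smooth ramification points. Its log dualizing sheaf is then $p^*\omega_C(x+y)$, so $\tilde\kappa_1=2\kappa_1$ and $\tilde\psi=\frac12\psi$. An unbranched node has two preimages with parameter $t_e$ and a branched node has one with parameter $\tau_e$, so $\tilde\delta=2\delta-\frac32(2\dram+\dxy)$. Mumford's relation $12\lambda=\kappa_1+\delta-\psi$, applied to both curves, gives
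\begin{equation}\label{hodge}
\tilde\lambda=2\lambda+\tfrac18(\psi-2\dram-\dxy).
\end{equation}

Let $P$ denote the usual test curve, obtained by attaching a general pencil of plane cubics at a base point to a fixed general curve, which carries the markings if there are any. It has degrees $1$, $12$ and $-1$ on $\lambda$, $\delta_0$ and the divisor of elliptic tails, and degree $0$ on $\psi$ and on the other boundary divisors.

On $\rr_{g+1}$ we write $\delta_0=\delta_0'+\delta_0''+2\dram$ as in \cite{FL}. The first two terms correspond to unbranched nodes.

\begin{prop}\label{restriction}
Let $g\geq 3$ and let $Z$ be an effective $\mathbb{Q}$-divisor on $\rr_{g+1}$ containing no boundary divisor, with class
\[ a\lambda-b'\delta_0'-b''\delta_0''-b\,\dram-\sum_\Gamma b_\Gamma\Gamma, \]
where $\Gamma$ runs over the boundary divisors of reducible curves. If $b',b''\geq2$ and $b\geq0$, then $[a,\frac b2;\,b,8+4b-a,0]$ is effective on $\sr_{g,2}$.
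\end{prop}
\begin{proof}
A curve whose deformations sweep out $\Gamma$ meets $Z$ non-negatively. Moving the node along a component of genus at least $2$ gives such a curve. It has negative degree on $\Gamma$ and degree $0$ on the other classes above, so $b_\Gamma\geq0$.

Suppose $\Gamma$ parametrizes curves with an elliptic tail over which the cover is non-trivial. Then $\Gamma$ is swept out by the triple covers of $P$ given by the choice of a point of order $2$ on the tail. Over a nodal cubic one of the three covers stays unbranched and the other two come together. So the degrees on $\lambda$, $\delta_0'+\delta_0''$, $\dram$ and $\Gamma$ are $3,12,12$ and $-3$, and we obtain $b_\Gamma\geq8+4b-a$.

Glueing $x$ to $y$, and likewise their preimages, defines a map $\iota$ from $\sr_{g,2}$ onto the boundary divisor $\Delta_0^{\mathrm{ram}}$ of $\rr_{g+1}$. Hence $\iota^*Z$ and all $\iota^*\Gamma$ are effective. We have $\iota^*\lambda=\lambda$ and $\iota^*\delta_0=\delta_0+\dxy-\psi$. Glueing does not change the set of unbranched non-separating nodes, so
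\begin{equation}\label{glue}
\iota^*(\delta_0'+\delta_0'')=\delta_0',\qquad \iota^*\dram=\dram+\tfrac12(\dxy-\psi).
\end{equation}
A rational tail becomes a nodal elliptic tail with a non-trivial cover. Therefore the sum of $\iota^*\Gamma$ over the divisors of the previous paragraph contains $\drat$. The class in the statement is thus $\iota^*Z$ plus an effective boundary divisor.
\end{proof}

For $h\geq 13$, consider on $\mm_h$ the closure of the $\frac{h+1}2$-gonal locus if $h$ is odd, and of the Gieseker-Petri divisor $E^1_{h/2+1}$ if $h$ is even. By \cite[Theorems 1 and 2]{EH}, its class is a positive multiple of $a_h\lambda-2\delta_0-\sum_{j\geq1}\beta_j\delta_j$, where
\[ a_{2k+1}=12+\frac{12}{k+1},\qquad a_{2k}=12+\frac{14k+2}{k(k+1)},\qquad \beta_j\geq\beta_1=24-a_h>10. \]
Note that $a_h$ decreases along each parity. For $h=g$ we pull this divisor back to $\sr_{g,2}$. For $h=g+1$ we pull it back to $\rr_{g+1}$ and apply Proposition \ref{restriction} with $b=4$. We obtain, for $g\geq13$, the effective classes
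\[ B\coloneqq[a_g,0;\,4,0,10]\qquad\text{and}\qquad B'\coloneqq[a_{g+1},2;\,4,24-a_{g+1},0]. \]

Lastly, over the locus of irreducible stable curves in $\rr_{14}$, the failure of the Prym-Green conjecture is described by a map of vector bundles of equal rank. The class of its determinant is a positive multiple of
\[ \tfrac{90}7\lambda-2(\delta_0'+\delta_0'')-3\dram, \]
and the determinant is not identically zero, see \cite[Theorem 0.6]{FL} and \cite[Theorem 0.6 and Section 4]{CEFS}. We remove any boundary components from its divisor, take the closure and apply Proposition \ref{restriction}. It follows that, for some $b\geq3$, the following class is effective on $\sr_{13,2}$:
\[ U\coloneqq[\tfrac{90}7,\tfrac b2;\,b,4b-\tfrac{34}7,0]. \]

\section{The Kodaira dimension of $\rr_{g,2}$}

We now construct the difference divisor.

\begin{prop}\label{difference}
Let $k\geq2$. The following class is effective on $\sr_{g,2}$:
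\[ D\coloneqq\begin{cases}
[12+\frac4k,\,1+\frac1{2k};\ 2+\frac1k,\,4,\,3] & \text{if } g=2k,\\[2pt]
[12+\frac4k,\,1-\frac1{2k};\ 2+\frac1k,\,0,\,3] & \text{if } g=2k+1.
\end{cases} \]
\end{prop}
\begin{proof}
We may order the markings, which is an \'etale double cover, and discard the curves with more than one node, which form a locus of codimension $2$. Let $\tilde\cC\xrightarrow{p}\cC\xrightarrow{f}S$ be the universal cover over the resulting stack. Write $p_*\OO_{\tilde\cC}=\OO_\cC\oplus\eta$; the sheaf $\eta$ is flat over $S$.

On the universal unpointed stable curve with at most one node, the evaluation map $\mathbb{E}\to\omega$ from the Hodge bundle has image $I_\Sigma\otimes\omega$, where $\Sigma$ is the locus of separating nodes. Since $\Sigma$ is smooth of codimension $2$ in a smooth stack, the kernel is locally free. Its Chern character is $\ch\mathbb{E}-\ch\omega+[\Sigma]$ up to degree $2$. Let $Q$ be the pullback of its dual to $\cC$. It has rank $g-1$ and slope $2$ on the fibres. We set
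\[ \varepsilon\coloneqq g-2k,\qquad F\coloneqq\textstyle\bigwedge^kQ\otimes\OO_\cC(\varepsilon x). \]
Then $F\otimes\eta$ has slope $g-1$, hence Euler characteristic $0$. So the inverse of $\det Rf_*(F\otimes\eta)$ has a canonical section, vanishing where $H^0(C,F\otimes\eta)\neq0$.

This section is not identically zero. Let $C$ be hyperelliptic, with pencil $A$ and Weierstrass points $w_1,\ldots,w_{2g+2}$. Then $Q_C\cong A^{\oplus(g-1)}$, as it is pulled back from the rational normal curve. The theta characteristic $\vartheta=\OO_C(w_1+\cdots+w_g-w_{g+1})$ has no sections. Take $x=y=w_1$ and $\eta=\vartheta\otimes A^{-k}(-\varepsilon x)$. Then $\eta^{\otimes2}\cong\OO_C(-x-y)$, and $\bigwedge^kQ_C\otimes\eta(\varepsilon x)$ is a sum of copies of $\vartheta$. By semicontinuity, it still has no sections when $y$ moves away from $x$ and $\eta$ moves with it.

It remains to compute the effective class $-c_1(Rf_*(F\otimes\eta))$. Put $\ell=c_1(\omega_f)+x+y$. We apply Grothendieck-Riemann-Roch to $p^*F$ and to $F$, and subtract. The dualizing class of $\tilde\cC$ is the pullback of $c_1(\omega_f)+\frac12(x+y)$, so
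\begin{equation}\label{grr}
-c_1\big(Rf_*(F\otimes\eta)\big)=f_*\big(\tfrac12c_1(F)\,\ell-\ch_2F\big)-\rk F\cdot(\tilde\lambda-\lambda).
\end{equation}
Let $q=c_1(Q)$, $\mu=\frac k{g-1}$ and $u=\frac{k(g-1-k)}{(g-1)(g-2)}$. For both parities $u=\frac k{4k-2}$. The splitting principle gives
\[ \frac{c_1(F)}{\rk F}=\mu q+\varepsilon x,\qquad \frac{\ch_2F}{\rk F}=u\ch_2Q+\frac{\mu-u}2q^2+\varepsilon\Big(\mu qx+\frac{x^2}2\Big). \]
If $\kappa=12\lambda-\delta_0-\dsep$ denotes the pullback of $\kappa_1$ from $\mm_g$, we have
\begin{align*}
f_*(q^2)&=\kappa-4(g-1)\lambda, & f_*(q\ell)&=\kappa+\psi-2\drat-2g\lambda, & f_*(x\ell)&=0,\\
f_*\ch_2Q&=-\tfrac12\kappa+\dsep, & f_*(qx)&=\psi_x-\drat-\lambda, & f_*(x^2)&=-\psi_x.
\end{align*}
We substitute these and (\ref{hodge}) into (\ref{grr}), noting that $\mu=2u$ for $g$ even and $\mu=\frac12$ for $g$ odd. After dividing by $\rk F$ we get
\[ u(10\lambda-\delta_0-2\dsep)-\lambda-\tfrac18(\psi-2\dram-\dxy)+
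\begin{cases}u(\psi-2\drat)&\text{for $g$ even,}\\ \frac14\psi&\text{for $g$ odd.}\end{cases} \]
Multiplied by $\frac2u=8-\frac4k$, this equals $D-\dsep+(1-\frac1{2k})\dxy$. As $\dxy\leq\dsep$, the class $D$ is effective.
\end{proof}

\textbf{Proof of Theorem \ref{main}:} By Theorem \ref{extension}, proved in the next section, it is enough to show that $L$ is effective for $g=13$ and big for $g\geq16$. In each case we give a convex combination $[a,c;\,b_1,b_2,b_3]$ to which Remark \ref{criterion} applies.

$\bullet$ Let $g=13$, so that $D=[\frac{38}3,\frac{11}{12};\,\frac{13}6,0,3]$ and $B=[\frac{96}7,0;\,4,0,10]$. With $b\geq 3$ as in the definition of $U$, put $t=\frac3{4b-6}$. Then $0<t\leq\frac12$ and $tb=\frac34+\frac32t$, which gives
\[ \tfrac{15-18t}{22}D+\tfrac{7-4t}{22}B+tU=\big[13,1;\ \tfrac72-t,\ 3+\tfrac87t,\ \tfrac{115-94t}{22}\big]. \]
The last three entries are at least $3$.

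$\bullet$ Let $g\geq16$ be even, so that $a_g\leq\frac{163}{12}$ and $a_{g+1}\leq\frac{40}3$. The class $\frac12D+\frac3{10}B+\frac15B'$ has $b_1>3$, $b_2>4$, $b_3=\frac92$ and
\[ a\leq\tfrac{25}4+\tfrac{163}{40}+\tfrac83=13-\tfrac1{120},\qquad c\leq\tfrac{17}{32}+\tfrac25<1. \]

$\bullet$ Let $g\geq17$ be odd, so that $a_g\leq\frac{40}3$ and $a_{g+1}\leq\frac{604}{45}$. The class $\frac1{250}(108D+71B+71B')$ has $c<1$, $b_1>3$, $b_3>4$ and
\[ a\leq\tfrac{27}5+\tfrac{71}{250}\cdot\tfrac{1204}{45}=13-\tfrac8{5625},\qquad b_2\geq\tfrac{71}{250}\cdot\tfrac{476}{45}=3+\tfrac{23}{5625}. \]
\hfill$\square$

\begin{rmk}
The recent preprint \cite[Theorem 5]{Far} gives a divisor on $\cM_{16}$ whose closure has class $550\lambda-84\delta_0-\cdots$. Granting this, we may replace $a_{16}$ by $\frac{275}{21}$ in $B'$. The last combination then works for $g=15$ as well, with $a<12.99$, so $\cR_{15,2}$ is also of general type.
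\end{rmk}

\section{The pluricanonical forms of $\rr_{g,2}$}\label{forms}

Throughout this section $g\geq5$. If a linear map of finite order has eigenvalues $\exp(2\pi i\alpha_j)$ with $0\leq\alpha_j<1$, its age is $\sum\alpha_j$. For an automorphism $\sigma$ of a stable curve $(C,x+y)$, we write $\age(\sigma)$ for the age of $\sigma^*$ on $V=H^0(C,\omega_C^{\otimes2}(x+y))$. We will use the following part of \cite[Proposition on page 28]{HM}:
\begin{itemize}
\item[$(*)$] If a non-trivial automorphism of a smooth curve $Z$ of genus $h\geq2$ has age less than $1$ on $H^0(Z,\omega_Z^{\otimes2})$, then it is an involution and $h\leq3$.
\end{itemize}

\begin{defi}
The weight $w_e$ of a node $e$ of $C$ is $\frac12$ if $e$ is non-separating, $4$ if $e$ cuts off an unmarked subcurve of genus $1$, and $2$ otherwise. We set $w(C)\coloneqq\sum_ew_e$.
\end{defi}

\begin{prop}\label{vanishing}
On the deformation space of a point of $\sr_{g,2}$, write a global section of $mL$ as $\phi\cdot\Omega^{\otimes m}$, where $\Omega$ generates $K+\Delta$. Then $\phi=O\big(\prod_e|t_e|^{mw_e}\big)$.
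\end{prop}
\begin{proof}
By (\ref{L}) this holds with the weight $4$ replaced by $2$. So let $\Gamma$ be a boundary divisor of curves with an unmarked elliptic tail, and let $v$ be the order along $\Gamma$ of a non-zero section of $mL$. We need $v\geq2m$. The divisor $\Gamma$ is swept out by finite covers $P'$ of the pencil $P$, of some degree $d$. The node of the tail is unbranched, so $\Gamma\cdot P'=\dsep\cdot P'=-d$. Since $2\delta_0'+3\dram=\frac32\delta_0+\frac12\delta_0'$, we obtain
\[ 0\leq(mL-v\Gamma)\cdot P'\leq md\,(13-\tfrac32\cdot12+3)+vd=d(v-2m). \qedhere \]
\end{proof}

The next inequality is all we need to know about automorphisms.

\begin{prop}\label{age}
If $\sigma$ is an automorphism of $(C,x+y)$ of order $n\geq2$, then
\[ \age(\sigma)+\frac{w(C)}n\geq1. \]
\end{prop}
\begin{proof}
Assume the contrary; in particular $\age(\sigma)<1$. For a component $Z$ of the normalization of $C$, let $D_Z$ be its divisor of special points (markings and preimages of nodes) and $V_Z=H^0(Z,\omega_Z^{\otimes2}(D_Z))$. Taking residues gives an equivariant exact sequence
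\[ 0\to\textstyle\bigoplus_ZV_Z\to V\to\mathbb{C}^{\{\text{nodes}\}}\to0, \]
where the last term is a permutation representation. A cycle of $j$ summands of dimension $d$ contributes at least $d(j-1)/2$ to the age. Hence either $\sigma$ fixes every node, and we put $\nu=2$, or it exchanges two nodes and fixes the rest, and we put $\nu=4$. Then $\sigma^\nu$ fixes all special points, so it is the identity on every rational $Z$.

Every non-rational $Z$ is preserved by $\sigma$. Otherwise $\dim V_Z=1$, so $Z$ is an unmarked elliptic tail; its node is moved too, and the age is at least $\frac12+\frac12$. If $Z$ has genus at least $2$, then $\sigma^2$ is the identity on $Z$ by $(*)$. If $Z$ has genus $1$, write $\sigma^*dz=\zeta\,dz$. The eigenvalue $\zeta^2$ of $dz^2\in V_Z$ has order $d_Z\in\{1,2,3\}$. The power $\sigma^{\mathrm{lcm}(\nu,2d_Z)}$ is a translation of $Z$ with a fixed point, hence the identity on $Z$.

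It follows that $n$ divides $12$. If $4\mid n$, then $\nu=4$ or some $d_Z=2$, and in both cases $-1$ is an eigenvalue on $V$. If $3\mid n$, then some $d_Z=3$.

$\bullet$ Suppose $3\mid n$ and take $Z$ with $d_Z=3$. On $Z$ the automorphism $\sigma$ has order $3$ or $6$. Both $\sigma^4$ and $\sigma^6$ fix the special points of $Z$, so $\sigma^2$ does. If there are at least two such points, there is therefore an invariant pair $\{p_1,p_2\}$. These points are fixed if the order is $3$. They are exchanged if the order is $6$, as $\sigma$ then has only one fixed point on $Z$. In either case $\sigma$ acts on $H^0(\omega_Z(p_1+p_2))/H^0(\omega_Z)$ by $\zeta^3$. So the subspace $dz\cdot H^0(\omega_Z(p_1+p_2))$ of $V_Z$ has eigenvalues $\zeta^2,\zeta^4$ and age $1$, which is excluded.

Thus $Z$ is an unmarked elliptic tail, $w(C)\geq4$, and $dz^2$ contributes at least $\frac13$. The sum in the statement is at least $\frac13+\frac46=1$ if $n\leq6$, and at least $\frac13+\frac12+\frac4{12}>1$ if $n=12$. This is a contradiction.

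$\bullet$ Suppose $n=2$ or $n=4$. In the second case $\age(\sigma)\geq\frac12$, so in both cases $w(C)<2$ and $C$ has no separating node.

We claim that $V$ separates any two smooth points $p_1\neq p_2$. If not, Serre duality gives a non-zero section of $\omega_C^{-1}(p_1+p_2-x-y)$. Let $C'$ be the union of the components on which it is not identically zero. By stability, this bundle has degree at most $1$ on $C'$, and $C'\neq C$ because the total degree is negative. The section vanishes at the points where $C'$ meets the rest of $C$. There are at least two of them, which is impossible.

Hence $\sigma^*$ has order $n$ on $V$. So $-1$ is an eigenvalue if $n=2$, while $-1$ and one of $\pm i$ are eigenvalues if $n=4$. We get $\age(\sigma)\geq1-\frac1n$, and therefore $w(C)<1$. Then $C$ is irreducible with at most one node. Its normalization has genus at least $4$, which contradicts $(*)$.
\end{proof}

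\textbf{Proof of Theorem \ref{extension}:} Let $\Phi$ be a section of $mL$. It defines a holomorphic $m$-canonical form on the open set $Y^0\subseteq Y$ lying over smooth curves $C$ without automorphisms. It suffices to show that $\Phi$ has no pole at a general point of each prime divisor $E\subseteq Y\setminus Y^0$.

Choose a small polydisc $W$ centred at such a point, with coordinates $z_1,\ldots,z_{3g-1}$ and $W\setminus Y^0=\{z_1=0\}$. It maps to a chart $T/G$ of $\rr_{g,2}$. Here $T$ is the deformation space of the cover $\tilde C\to C$ corresponding to the centre, and $G$ is its automorphism group, of order $N$. The map $T\to T/G$ is unramified over the image of $W\setminus E$. After the base change $z_1=s^N$ we therefore get a lift $h$ to $T$, which extends over $s=0$ because it is bounded. It satisfies
\[ h(e^{2\pi i/N}s,z_2,\ldots)=\gamma\cdot h(s,z_2,\ldots) \]
for some $\gamma\in G$. Let $\sigma$ be the automorphism of $(C,x+y)$ induced by $\gamma$ and let $n$ be its order.

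Choose a frame $\theta_j$ of $\Omega^1_T(\log\Delta)$ with $\gamma^*\theta_j=\exp(2\pi i\alpha_j)\theta_j$ and $0\leq\alpha_j<1$. The fibre of this bundle at the origin is $V$, so $\sum\alpha_j=\age(\sigma)$. Each $h^*\theta_j$ is a combination of $dz_1/z_1,dz_2,\ldots,dz_{3g-1}$ with holomorphic coefficients, and by equivariance these coefficients are divisible by $s^{N\alpha_j}$. Similarly, each $h^*t_e$ vanishes along $s=0$, and $t_e$ is invariant under $\gamma^n$, so $h^*t_e$ is divisible by $s^{N/n}$. Proposition \ref{vanishing}, with $\Omega=\bigwedge_j\theta_j$, now gives
\[ \Phi=O\Big(|z_1|^{m\left(\age(\sigma)+\frac{w(C)}n-1\right)}\Big)\cdot(dz_1\wedge\cdots\wedge dz_{3g-1})^{\otimes m}. \]
If $n\geq2$, the exponent is non-negative by Proposition \ref{age}. The same holds if $n=1$ and $C$ is reducible, since $C$ then has a separating node or at least two nodes, so that $w(C)\geq1$.

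Finally, let $n=1$ and let $C$ be irreducible. Then $\gamma$ is the identity or the covering involution, so it acts trivially on $T$. Hence $h$ descends to $W$, and $\Phi$ is the pullback to $W$ of a holomorphic form on $T$. \hfill$\square$

\end{document}
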